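# Random 5-regular graphs are 3-colourable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the random 5-regular graph asymptotically almost surely has chromatic number 3. This was previously known only under an unproved analytic hypothesis. We also determine exactly the degrees for which the random regular graph is 4-colourable. For every $k\ge3$, we prove $k$-colourability up to an additive 2 below the first moment bound on the degree. The main tool is a symmetry principle: away from the uniform overlap, the second moment needs to be controlled only at overlaps that are invariant under all permutations of the colours.

## 1. Introduction

Let $G_{n,d}$ be a uniformly random simple $d$-regular graph on $n$ vertices, where $d\ge3$ is fixed and $dn$ is even. "A.a.s." means with probability tending to 1 as $n\to\infty$.

### Previous results

The first moment bound of Molloy and Reed (see [14]) shows that $G_{n,d}$ is a.a.s. not $k$-colourable if
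$$d>d_k^+:=\frac{2\ln k}{\ln(k/(k-1))}.$$
Ayre, Coja-Oghlan and Greenhill [4] improved this for many $k\ge7$. In the other direction, the best results were as follows.

* Shi and Wormald [17] proved that a.a.s. $\chi(G_{n,4})=3$, $\chi(G_{n,6})=4$ and $\chi(G_{n,5})\in\{3,4\}$.
* Díaz, Kaporis, Kemkes, Kirousis, Pérez and Wormald [10] proved that a.a.s. $\chi(G_{n,5})=3$, *provided* a certain four-variable function has its unique maximum at a given point. They gave numerical evidence for this hypothesis. The unconditional statement, predicted by the cavity method [18], is recorded as open in [7]; see also [4].
* Kemkes, Pérez-Giménez and Wormald [14], building on [1, 2], proved $k$-colourability for $d<2(k-1)\ln(k-1)$.
* Coja-Oghlan, Efthymiou and Hetterich [7] proved $k$-colourability for $d\le(2k-1)\ln k-2\ln2-o_k(1)$. The error term is not explicit, so this gives no bound for any specific $k$.

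### New results

**Theorem 1.** A.a.s. $G_{n,5}$ is 3-colourable and $G_{n,9}$ is 4-colourable.

**Theorem 2.** For every $k\ge3$, the graph $G_{n,d}$ is a.a.s. $k$-colourable if
$$d<d_k:=\frac{2\ln(k-1)}{\ln\dfrac{(k-1)^2}{k^2-3k+3}}.$$

The denominator equals $\ln\frac{k}{k-1}-\ln(1+(k-1)^{-3})$, so $d_k>d_k^+-2$. Hence at most two degrees remain undecided for each $k$. For very large $k$, the bound in [7] exceeds $d_k$ by $2-2\ln2+o_k(1)$. For small $k$ the comparison is:

| $k$ | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|
| largest $d$ previously known to be $k$-colourable | 4 | 6 | 11 | 16 | 21 | 27 | 33 | 39 |
| **this paper** | **5** | **9** | **13** | **18** | **23** | **29** | **35** | **42** |
| smallest $d$ known not to be $k$-colourable [4] | 6 | 10 | 15 | 20 | 25 | 31 | 37 | 44 |

Together with the first moment bound, the theorems give the following.

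**Corollary.** A.a.s. $\chi(G_{n,d})$ equals 3 for $3\le d\le5$, equals 4 for $6\le d\le9$, and equals 5 for $10\le d\le13$.

The cases $d=5,7,8,9,12,13$ are new. We bypass the hypothesis of [10] and do not prove it. No computer assistance is needed.

### Method

We follow the strategy used by Fabian and Loick [11] for the Ising antiferromagnet, which builds on [8, 9]. One first shows, in the *planted* model, that two random solutions have nearly uniform overlap. Truncating the partition function to this event makes the second moment a local computation. Small subgraph conditioning then finishes the proof.

In [11] the first step comes from spatial mixing on a tree. We obtain it from symmetry. After conditioning on $o(n)$ bits of information, the planted overlap concentrates around its mean, and this mean is invariant under permutations of the colours. It remains to exclude the non-uniform *invariant* overlaps, which can be done by hand.

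The conditioning uses an energy increment argument in the style of [5, 12]. A related overlap concentration phenomenon in perturbed inference problems appears in [6]. For Theorem 1 we also weight the colourings, in the spirit of [3]. Our weight is a soft version of the "locally rainbow" condition of [10].

## 2. Weighted colourings

We use the configuration model: $G$ is a uniform perfect matching of $N=dn$ half-edges, $d$ at each vertex. It is simple with probability bounded away from 0, and conditioned on being simple it gives $G_{n,d}$.

Put $\kappa=k-1$. Let $S$ be the set of the $m=k\kappa$ *arcs* $s=(c,a)$, where $c\ne a$ are colours. We call $c$ the *tail* of $s$ and write $\bar s=(a,c)$. The group $\Gamma$ of permutations of the colours acts on $S$. Define
$$w(a_1,\dots,a_d)=1-\rho\sum_{i<j}\big(\kappa\mathbf 1\{a_i=a_j\}-1\big),\qquad P\big((c,a_1),\dots,(c,a_d)\big)=\frac{w(a_1,\dots,a_d)}{k\kappa^d}.$$
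We treat three cases together:

* **(I)** $\rho=0$ and $3\le d<d_k$;
* **(II)** $(k,d,\rho)=(3,5,1/40)$;
* **(III)** $(k,d,\rho)=(4,9,1/75)$.

In each case $w>0$. If the $a_i$ are independent and uniform on the colours other than $c$, then each summand in $w$ has mean zero given either of its arguments. So $P$ is a probability distribution on $d$-tuples of arcs with a common tail, and its one-dimensional marginals are uniform on $S$.

In case (I), put $b=\sinh((1-1/d)\ln\kappa)/\sinh((\ln\kappa)/d)$. Then
$$d-1\le b<\kappa^2.\tag{1}$$
The first inequality follows from convexity of $\sinh$. For the second, write $b=(\kappa-z/\kappa)/(z-1)$ with $z=\kappa^{2/d}$. Then $b<\kappa^2$ is equivalent to $z>\kappa^2/(\kappa^2-\kappa+1)$, that is, to $d<d_k$.

A *labelling* $x$ assigns an arc to each half-edge so that the arcs at each vertex have a common tail. Its weight $P^n(x)$ is the product of $P$ over the vertices. It is *consistent* with $G$ if matched half-edges carry opposite arcs. In that case the tails form a proper colouring of $G$.

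Let $\nu_s$ be the number of half-edges labelled $s$. Call $x$ *balanced* if $|\nu_s-N/m|\le n^{3/5}$ for all $s$, and set
$$Z=\sum_{x\text{ balanced and consistent}}P^n(x).$$
A labelling can be consistent only if $\nu$ is *symmetric*, meaning $\nu_s=\nu_{\bar s}$ for all $s$. It is then consistent with probability
$$M(\nu)=\frac{\prod_{\{s,\bar s\}}\nu_s!}{(N-1)!!}=n^{O(1)}\prod_{s}(\nu_s/N)^{\nu_s/2}.\tag{2}$$

The *overlap* of labellings $x,x'$ is the empirical distribution of $(x_e,x'_e)\in S^2$ over the half-edges $e$. For a set $B$ of distributions on $S^2$, let $Z_2(B)$ be the sum of $P^n(x)P^n(x')$ over all pairs of consistent labellings with overlap in $B$. For $t=(s,s')$ write $\bar t=(\bar s,\bar s')$. Formula (2) also applies to pairs, with $S^2$ in place of $S$.

A distribution $\mu$ on $S^2$ is *invariant* if it is preserved by $t\mapsto\bar t$ and by the diagonal action of $\Gamma$. For $y:S^2\to[0,\infty)$, let
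$$F(y)=\mathbb E\prod_{i=1}^d y(s_i,s_i'),$$
where $(s_i)$ and $(s_i')$ are independent samples from $P$. The only global inequality we need is the following, proved in Section 7.

**Proposition 3.** For every non-uniform invariant $\mu$ there is $y\ge0$ such that $F(y)<1$ and $y(t)y(\bar t)=m^2\mu(t)$ for all $t$.

**Lemma 4.** Every non-uniform invariant $\mu$ has a neighbourhood $B$ with $\mathbb EZ_2(B)\le e^{-\Omega(n)}m^{-N}$.

*Proof.* Add a small positive constant to the function $y$ of Proposition 3, keeping $F(y)<1$. Let $\mu'$ satisfy $\mu'(t)=\mu'(\bar t)$. The total weight of all pairs of labellings with overlap $\mu'$ is at most $F(y)^n\prod_t y(t)^{-N\mu'(t)}$. By (2),
$$\mathbb EZ_2(\{\mu'\})\le n^{O(1)}m^{-N}F(y)^n\exp\Big(\frac N2\sum_t\mu'(t)\ln\frac{m^2\mu'(t)}{y(t)y(\bar t)}\Big).$$
The sum is continuous in $\mu'$ and nonpositive at $\mu'=\mu$. There are only polynomially many possible overlaps, so the lemma follows. ∎

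## 3. Moments near the uniform overlap

Define $S\times S$ matrices
$$K(s,s')=P(s_2=s'\mid s_1=s),\qquad J(s,s')=\mathbf 1\{s'=\bar s\},\qquad T=KJ.$$
Both $K$ and $J$ are symmetric and doubly stochastic, so they preserve $V=\mathbf 1^\perp$. For $\ell\ge1$ put
$$\lambda_\ell=\frac{(d-1)^\ell}{2\ell},\qquad \delta_\ell=\operatorname{tr}T^\ell-1=\operatorname{tr}(T|_V)^\ell.$$
We have $K(s,s')>0$ exactly when $s$ and $s'$ have the same tail. So $\operatorname{tr}T^\ell>0$ exactly when the $\ell$-cycle is properly $k$-colourable. Hence $\delta_1=-1$, and $\delta_\ell>-1$ for $\ell\ge2$.

**Lemma 5.** Every eigenvalue $\theta$ of $T|_V$ satisfies $(d-1)|\theta|^2<1$. Every real one also satisfies $(d-1)\theta<1$. In particular $\sum_\ell\lambda_\ell\delta_\ell^2<\infty$.

*Proof.* We have $K=(1+\rho)\Pi_0-\rho I$, where $\Pi_0$ is the orthogonal projection onto functions of the tail. The space of functions $(c,a)\mapsto f(c)+g(a)$ is preserved by $\Pi_0$ and $J$. On its orthogonal complement $T=-\rho J$, whose eigenvalues lie in $\{\rho,-\rho\}$.

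If $f$ has mean zero, then $T$ maps $f(a)$ to $f(c)$, and maps $f(c)$ to $-(1+\rho)f(c)/\kappa-\rho f(a)$. So the remaining eigenvalues on $V$ are the roots of
$$\theta^2+(1+\rho)\theta/\kappa+\rho.$$
In case (I) these are $0$ and $-1/\kappa$, and (1) applies.

In cases (II) and (III) the polynomial is positive at $-1/\kappa$ and at $0$, and has its minimum between these points. So its roots either lie in $(-1/\kappa,0)$ or are non-real with $|\theta|^2=\rho$. In both cases $d-1\le\kappa^2$ and $(d-1)\rho<1$. ∎

Let $B_\eta$ be the set of distributions on $S^2$ within $\eta$ of uniform in the maximum norm.

**Lemma 6.** For a sufficiently small fixed $\eta>0$,
$$\mathbb EZ=\Theta(m^{-N/2}),\qquad \mathbb EZ_2(B_\eta)\sim(\mathbb EZ)^2\exp\Big(\sum_{\ell\ge1}\lambda_\ell\delta_\ell^2\Big).$$

*Proof.* Write $P^n(\nu)$ for the total weight of labellings with count vector $\nu$. Determinants are taken on $V$ unless stated otherwise. We claim that
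$$\sum_\nu P^n(\nu)M(\nu)\sim m^{-N/2}\det(I-(d-1)T)^{-1/2}.\tag{3}$$
Here the sum is over $\|\nu-(N/m)\mathbf 1\|_\infty\le r_n$, for any $r_n$ with $n^{3/5}\le r_n\le\eta N$.

*Local limit.* The count vector at one vertex has covariance $(d/m)\Sigma$ on $V$, where $\Sigma=I+(d-1)K$. Since $w>0$, the differences of its possible values generate the lattice of integer vectors in $V$ whose sum over the arcs with any given tail is divisible by $d$. This lattice has index $d^{k-1}$ in $\mathbb Z^S\cap V$. In particular, $\Sigma$ is positive definite.

Put $z=(\nu-(N/m)\mathbf 1)/\sqrt{N/m}$. Let $P_0$ be the law of the count vector of $N$ independent uniform arcs. For bounded $z$, and $\nu$ with all tail sums divisible by $d$, the lattice local limit theorem gives
$$P^n(\nu)\sim d^{k-1}(\det\Sigma)^{-1/2}e^{-z\cdot(\Sigma^{-1}-I)z/2}P_0(\nu).$$
For symmetric $\nu$ we have exactly $P_0(\nu)M(\nu)=m^{-N/2}P_1(\nu)$. Here $P_1$ is the multinomial law of $N/2$ uniform choices among the $m/2$ pairs $\{s,\bar s\}$. Under $P_1$, the vector $z$ satisfies a local limit theorem with density proportional to $e^{-|z|^2/4}$ on $V_+=\{z\in V:Jz=z\}$. This Gaussian has covariance $I+J$.

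In a connected non-bipartite graph, integer edge weights realise every integer degree vector with even sum. Applied to $K_k$, this shows that divisibility of the tail sums selects a coset of index $d^{k-1}$ among the symmetric vectors. The two lattice factors therefore cancel. Subject to integrability and a tail bound, $m^{N/2}$ times the left side of (3) tends to
$$\big[\det\Sigma\cdot\det\big(I+(\Sigma^{-1}-I)(I+J)\big)\big]^{-1/2}=\det\big(I+(I-\Sigma)J\big)^{-1/2}=\det(I-(d-1)T)^{-1/2}.$$

*Integrability.* We need the form $z\cdot(2\Sigma^{-1}-I)z$ to be positive definite on $V_+$. Replace $\Sigma$ by the positive definite matrix $\Sigma_u=(1-u)I+u\Sigma$, where $0\le u\le1$. By the same identity, the determinant of the form on $V_+$ is $\det(I-u(d-1)T)/\det\Sigma_u$. By Lemma 5 this never vanishes. The form is positive definite at $u=0$, and hence also at $u=1$.

*Tails.* Throughout the range of summation, exponential tilting and the uniform local limit bound give
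$$P^n(\nu)=O(n^{-(m-1)/2})\,e^{-z\cdot\Sigma^{-1}z/2+O(\eta)|z|^2}.$$
Stirling's formula gives
$$M(\nu)=O(n^{m/4}m^{-N/2})\,e^{|z|^2/4+O(\eta)|z|^2}.$$
For small $\eta$ their product is $O(n^{-(m/2-1)/2}m^{-N/2}e^{-c|z|^2})$ with $c>0$. Since $\dim V_+=m/2-1$, the tails are negligible. This proves (3).

*Pairs.* The same proof applies to $P\otimes P$. Indeed, $S^2$ is the arc set of the categorical product $K_k\times K_k$, which is loopless, connected and non-bipartite. The matrix $T$ becomes $T\otimes T$, and $V$ becomes $(V\otimes\mathbf 1)\oplus(\mathbf 1\otimes V)\oplus(V\otimes V)$. By Lemma 5, $(d-1)T\otimes T$ has no real eigenvalue $\ge1$ on this space. Therefore
$$\frac{\mathbb EZ_2(B_\eta)}{(\mathbb EZ)^2}\to\det\big(I-(d-1)\,T|_V\otimes T|_V\big)^{-1/2}=\exp\Big(\sum_\ell\lambda_\ell\delta_\ell^2\Big).\qquad∎$$

## 4. The planted model

Let $\mathcal X$ be the set of pairs $(G,x)$ with $x$ balanced and consistent with $G$. The *planted law* on $\mathcal X$ is
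$$\mathbb P^*(G,x)=\frac{\mathbb P(G)P^n(x)}{\mathbb EZ}.$$
It is invariant under the action of $\Gamma$ on $x$. Its $G$-marginal is $\mathbb P$ biased by $Z$. Given $x$, the matching consists of independent uniform bijections between the half-edges labelled $s$ and those labelled $\bar s$, one for each pair $\{s,\bar s\}$. By (2), balance and Lemma 6,
$$\mathbb P^*(x)\le e^{O(n^{1/5})}P^n(x).\tag{4}$$

**Lemma 7.** Under $\mathbb P^*$, the numbers of $\ell$-cycles, $\ell\ge1$, converge jointly to independent Poisson variables with means $\lambda_\ell(1+\delta_\ell)$.

*Proof.* By (4) and Hoeffding's inequality, a.a.s. the empirical distribution of the $d$-tuples at the vertices is $P+o(1)$. Fix such an $x$.

The number of ordered pairs of distinct half-edges at a common vertex with labels $(s,s')$ is $(d-1)K(s,s')N/m+o(n)$. For fixed $j$, any $j$ disjoint pairs of oppositely labelled half-edges are all matched with probability $(1+o(1))(m/N)^j$. So the expected number of rooted, oriented $\ell$-cycles tends to $(d-1)^\ell\operatorname{tr}(KJ)^\ell$.

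In a joint factorial moment, the contribution of vertex-disjoint cycles factorises in the same way. A union of distinct cycles that are not all vertex-disjoint has more edges than vertices, so such unions contribute $O(1/n)$. The method of moments finishes the proof. ∎

The *distance* between two points of $\mathcal X$ is the number of half-edges at which the partner or the label differs. Put $r=n^{2/3}$.

**Lemma 8.** If two subsets of $\mathcal X$ are at distance greater than $r$, then one of them has planted probability $o(1)$.

*Proof.* It suffices to show that every 1-Lipschitz function $\varphi$ lies within $r/3$ of a constant with probability $1-e^{-\Omega(n^{1/3})}$, uniformly in $\varphi$. We can then take $\varphi$ to be the distance to one of the sets.

Let $\psi(x)=\mathbb E^*[\varphi\mid x]$. Azuma's inequality for random bijections gives $\mathbb P^*(|\varphi-\psi|>r/6)\le e^{-\Omega(n^{1/3})}$.

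Next, $\psi$ is $O(1)$-Lipschitz. Suppose that $x$ and $x'$ differ at $j$ half-edges, and fix a pair $\{s,\bar s\}$. Let $A,B$ be the corresponding label classes of $x$, and $A',B'$ those of $x'$. Choose $A_0\subseteq A\cap A'$ and $B_0\subseteq B\cap B'$ of equal size, at least $\max(|A|,|A'|)-j$.

Given a uniform bijection $A\to B$, keep its pairs in $A_0\times B_0$ and match the rest of $A_0$ and $B_0$ at random. This changes $O(j)$ pairs, and by symmetry it gives a uniform bijection $A_0\to B_0$. Do the same for $A'\to B'$, and couple the two results to be equal. This couples the two matchings at distance $O(j)$, as required.

Extend $\psi$ to all labellings with the same Lipschitz constant. By McDiarmid's inequality, it lies within $r/6$ of a constant except with $P^n$-probability $e^{-\Omega(n^{1/3})}$. By (4), the same holds under $\mathbb P^*$. ∎

## 5. The symmetry principle

**Proposition 9.** Draw $(G,x)$ from $\mathbb P^*$. Given $G$, draw an independent labelling $x''$ from $\mathbb P^*(\cdot\mid G)$. Then the overlap of $x$ and $x''$ tends in probability to the uniform distribution on $S^2$.

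*Proof.* A *field* $f$ assigns a probability vector $f_e\in\mathbb R^S$ to each half-edge $e$. We view a labelling as a field of unit coordinate vectors. Define the matrix-valued bilinear form
$$\langle f,g\rangle=\frac1N\sum_e f_e\,g_e^{\mathsf T}.$$
For two labellings this is their overlap. Write $\|\cdot\|$ for the largest absolute value of an entry. If $f$ is a field, then $\|\langle g,f\rangle\|^2\le\operatorname{tr}\langle g,g\rangle$ by Cauchy–Schwarz.

**Step 1: a regular partition.** Call a partition of $\mathcal X$ *$h$-admissible* if

* $G$ is constant on each cell;
* at most $e^h$ cells lie over each $G$;
* $\Gamma$ permutes the cells.

For a cell $C$, let $p_C=\mathbb E^*[x\mid C]$, which is a field. Let $p$ be this field for the cell containing $(G,x)$. The *energy* of the partition is $\mathbb E^*\operatorname{tr}\langle p,p\rangle\in[0,1]$. Let $\mathcal E(h)$ be the largest energy of an $h$-admissible partition.

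Put $j_0=\lceil\sqrt{\ln n}\,\rceil$, $\varepsilon=j_0^{-1/2}$ and $h_j=n^{3/4}(1+3\,k!)^j$. For some $j<j_0$ we have $\mathcal E(h_{j+1})-\mathcal E(h_j)\le\varepsilon^2$. Set $h=h_j$, so that $n^{3/4}\le h=o(n)$. Fix an $h$-admissible partition of energy $\mathcal E(h)$.

We claim that if each cell $C$ is given a list $\mathcal L(C)$ of at most $e^{2h}$ fields, then
$$\mathbb E^*\max_{f\in\mathcal L(C)}\|\langle x-p,f\rangle\|\le\varepsilon.\tag{5}$$

To see this, split each cell according to a choice of field, matrix entry and sign attaining the maximum. Each cell splits into at most $2m^2e^{2h}\le e^{3h}$ pieces. Take the common refinement of all $\Gamma$-translates of the resulting partition. This refinement is $h_{j+1}$-admissible. Let $\tilde p$ be its conditional mean field. By orthogonality of conditional expectations,
$$\mathbb E^*\operatorname{tr}\langle\tilde p-p,\tilde p-p\rangle\le\mathcal E(h_{j+1})-\mathcal E(h_j)\le\varepsilon^2.$$
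The maximising field, entry and sign are constant on each new cell. So in the expectation of the chosen signed entry we may replace $x$ by $\tilde p$. Cauchy–Schwarz now gives (5).

Using lists of size one and averaging, we also obtain
$$\mathbb E^*\|\langle x-p,f\rangle\|\le\varepsilon\tag{6}$$
for every random field $f$ that is conditionally independent of $x$ given the cell.

**Step 2: the matrix $R=\langle p,p\rangle$ concentrates.** For a cell $C$ over $G$, let $\mathcal L(C)$ consist of the fields $p_{C'}$ for all cells $C'$ over matchings that differ from $G$ in at most $r$ half-edges. There are $e^{O(r\ln n)}\le e^h$ such matchings, so (5) applies. Call a point of $\mathcal X$ *good* if the maximum in (5) is at most $\sqrt\varepsilon$ there. Good points have probability at least $1-\sqrt\varepsilon$.

Let $(G,x)$ and $(G',x')$ be good points at distance at most $r$, with cell fields $p$ and $p'$. Both fields belong to both lists. So, up to uniform $o(1)$ errors,
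$$\langle p,p\rangle\approx\langle x,p\rangle\approx\langle x',p\rangle\approx\langle p',p\rangle.$$
In the same way $\langle p',p'\rangle\approx\langle p,p'\rangle$. Transposing this last relation gives $\langle p',p'\rangle\approx\langle p',p\rangle$. Hence $\langle p,p\rangle\approx\langle p',p'\rangle$.

Fix an entry of $R$, a median $a$ of that entry, and $\alpha>0$. The good points where the entry is at most $a$ have probability at least $1/2-o(1)$. For large $n$, they are at distance greater than $r$ from the good points where the entry exceeds $a+\alpha$. By Lemma 8 the latter have probability $o(1)$. The lower tail is handled in the same way. Since $R$ is bounded, $R-\mathbb E^*R\to0$ in probability.

**Step 3: the limit is uniform.** Let $\mu$ be a subsequential limit of $\mathbb E^*R$, and work along that subsequence. The partition and $\mathbb P^*$ are $\Gamma$-invariant, so $\mu$ is $\Gamma$-invariant.

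Given the cell $C$ of $(G,x)$, draw $x'$ independently from $\mathbb P^*(\cdot\mid C)$. Apply (6) with $f=x'$. Then apply it with $x'$ in the role of $x$ and $f=p$, and transpose. This gives, in probability,
$$\langle x,x'\rangle=\langle p,x'\rangle+o(1)=R+o(1)\to\mu.\tag{7}$$
Both labellings are consistent with $G$. So $\mu$ is a probability distribution preserved by $t\mapsto\bar t$, and hence it is invariant.

Suppose $\mu$ is not uniform, and take $B$ from Lemma 4. Write $Z(C)$ for the sum of $P^n(x)$ over the cell $C$. There are at most $e^h$ cells over each $G$, so the cells with $Z(C)<e^{-2h}\mathbb EZ$ have total planted probability at most $e^{-h}$. A triple $(G,x,x')$ in a cell $C$ has probability
$$\frac{\mathbb P(G)P^n(x)P^n(x')}{Z(C)\,\mathbb EZ}.$$
By Lemmas 4 and 6, and since $h=o(n)$,
$$\mathbb P^*(\langle x,x'\rangle\in B)\le e^{-h}+e^{2h}\frac{\mathbb EZ_2(B)}{(\mathbb EZ)^2}=o(1).$$
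This contradicts (7). So $R$ tends in probability to the uniform matrix.

**Step 4: removing the partition.** Let $u$ be the constant field $\mathbf 1/m$. Then $\operatorname{tr}\langle p-u,p-u\rangle=\operatorname{tr}R-1/m\to0$ in probability. The labelling $x''$ is conditionally independent of $x$ given the cell. By (6),
$$\langle x,x''\rangle=\langle p,x''\rangle+o(1)=\langle u,x''\rangle+o(1)$$
in probability. Since $x''$ is balanced, every entry of $\langle u,x''\rangle$ tends to $m^{-2}$. ∎

## 6. Proof of Theorems 1 and 2

Under $\mathbb P$, the cycle counts converge to independent Poisson variables with means $\lambda_\ell$. We use the following form of Janson's small subgraph conditioning theorem [13, Theorem 1].

> Let $Y=Y(G)\ge0$ with $\mathbb EY>0$. Suppose that:
>
> 1. under $\mathbb P$ biased by $Y$, the cycle counts converge jointly to independent Poisson variables with means $\lambda_\ell(1+\delta_\ell)$;
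> 2. $\limsup\mathbb EY^2/(\mathbb EY)^2\le\exp(\sum_\ell\lambda_\ell\delta_\ell^2)<\infty$.
>
> If $\delta_\ell>-1$ for all $\ell\ge2$, then $\mathbb P(Y=0\text{ and }G\text{ has no loop})\to0$.

Condition 1 restates Janson's condition on conditional expectations. The lower bound matching condition 2 follows from condition 1 by Jensen's inequality and Fatou's lemma.

By Proposition 9 and Markov's inequality, there are $\varepsilon_n\to0$ such that the event
$$\mathcal O=\{Z_2(B_\eta)\ge(1-\varepsilon_n)Z^2\}$$
has planted probability $1-o(1)$. Put $Y=Z\mathbf 1_{\mathcal O}$. Then $\mathbb EY\sim\mathbb EZ$. The law biased by $Y$ is within $o(1)$ of the planted law of $G$ in total variation, so Lemma 7 gives condition 1. Also
$$\mathbb EY^2\le\frac{\mathbb EZ_2(B_\eta)}{1-\varepsilon_n},$$
so Lemmas 5 and 6 give condition 2.

Conditioning on simplicity, we conclude that a.a.s. $Z>0$. So $G_{n,d}$ is a.a.s. $k$-colourable. Case (I) gives Theorem 2, and cases (II) and (III) give Theorem 1. It remains to prove Proposition 3.

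## 7. Proof of Proposition 3

### 7.1 The choice of $y$

Classify $t=((c,a),(c',a'))$ by whether $c=c'$ and whether $a=a'$. Each of the classes $(=,=)$, $(=,\ne)$ and $(\ne,=)$ is a single $\Gamma$-orbit. Reversal exchanges the last two.

On the classes $(=,=)$ and $(\ne,\ne)$, put $y=m\sqrt\mu$. Let $y_0$ be its value on $(=,=)$ and $\bar y$ its average on $(\ne,\ne)$. On $(=,\ne)$ and $(\ne,=)$, let $y$ take values $y_1\ge0$ and $y_2\ge0$ respectively. We choose them so that $y_1y_2$ is the value of $m^2\mu$ on these classes, and
$$y_2-(\kappa-1)y_1=y_0-(\kappa-1)\bar y.\tag{8}$$
This is possible because two nonnegative numbers can have any prescribed difference and any prescribed nonnegative product.

Now $y(t)y(\bar t)=m^2\mu(t)$ for all $t$, so
$$Q:=m^{-2}\sum_ty(t)y(\bar t)=1.$$
It suffices to prove $F<Q^{d/2}$. This inequality is homogeneous in $y$, so we may rescale $y$.

For fixed $c,c'$, view $y$ as a $\kappa\times\kappa$ matrix indexed by $(a,a')$.

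* If $c=c'$, it has $y_0$ on the diagonal and $y_1$ elsewhere.
* If $c\ne c'$, it equals $\bar y+(y_2-\bar y)\mathbf 1\{a=a'\}+D(a,a')$, where $D$ has sum zero and vanishes when $a=a'$.

The second matrix is nonzero, since otherwise (8) forces $y=0$. Rescale so that its mean entry is 1. Put $\beta=(y_2-\bar y)/\kappa^2$ and $\xi=y_1-\bar y$. Then
$$\bar y=1-(\kappa-1)\beta,\qquad y_2=1+(\kappa^2-\kappa+1)\beta,\qquad y_0=y_2-(\kappa-1)\xi,$$
and the first matrix has mean entry $1+\beta$. Nonnegativity gives
$$-\frac1{\kappa^2-\kappa+1}\le\beta\le\frac1{\kappa-1}.$$
Write $|\cdot|$ for the Euclidean norm of a vector or matrix. Counting the four classes gives
$$Q=\frac{y_0^2+2(\kappa-1)y_1y_2+(\kappa^2-\kappa+1)\bar y^2+|D|^2}{m}=Q_0+\frac{(\kappa-1)^2\xi^2+|D|^2}{m},\tag{9}$$
where
$$Q_0=(1+\beta/k)^2+\kappa^3\beta^2/k^2.$$
Since $\mu$ is not uniform, $\beta$, $\xi$ and $D$ do not all vanish. Thus **either $\beta\ne0$ or $Q>Q_0$**.

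Conditioning on the two tails, we have
$$F=\frac1k(1+\beta)^dE_=+\frac\kappa kE_{\ne}.$$
Here $E_=$ and $E_{\ne}$ are the expectations of $w(a_1,\dots,a_d)\,w(a_1',\dots,a_d')$ when the pairs $(a_i,a_i')$ are independent, with law proportional to the first and second matrix respectively. Put
$$F_0=\frac{(1+\beta)^d+\kappa}{k},\qquad \Delta=F_0-Q_0^{d/2}.$$

### 7.2 Case (I)

Here $F=F_0$. We use the sharp two-point hypercontractive inequality of Latała and Oleszkiewicz ([16]; see [15, Theorem 10.18]). For a real function $f$ on two points of probabilities $1/k$ and $\kappa/k$, it states that
$$\|f\|_d^2\le(\mathbb Ef)^2+b\operatorname{Var}f,$$
with $b$ as in (1). Take $f=1+\beta$ at the first point and $f=1$ at the second. Then
$$F^{2/d}\le(1+\beta/k)^2+b\kappa\beta^2/k^2\le Q_0\le Q.$$
Since $b<\kappa^2$, one of the last two inequalities is strict. This settles case (I).

### 7.3 The effect of the weights

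For a given tail, choose $\phi=(\phi_1,\dots,\phi_{\kappa-1})$ so that $1,\phi_1,\dots,\phi_{\kappa-1}$ is an orthonormal basis for the uniform measure on the other $\kappa$ colours. Then $\kappa\mathbf 1\{a_i=a_j\}-1=\phi(a_i)\cdot\phi(a_j)$.

For a single pair $(a,a')$, write $U=\mathbb E\phi(a)$, $U'=\mathbb E\phi(a')$ and $W=\mathbb E\,\phi(a)\phi(a')^{\mathsf T}$. Expand the product of the two weights, and sort the cross terms by whether the two index pairs share two, one or no indices. Its expectation is
$$1-\rho\binom d2\big(|U|^2+|U'|^2\big)+\rho^2\binom d2\Big[|W|^2+2(d-2)U^{\mathsf T}WU'+\binom{d-2}2|U|^2|U'|^2\Big].\tag{10}$$

If $c=c'$, then $U=U'=0$ and $W=\dfrac{\kappa\beta-\xi}{1+\beta}\,I$.

If $c\ne c'$, list the row $c'$ first and the column $c$ first, followed by the remaining colours in a common order. The matrix is then symmetric. Indeed, for a third colour $o$, the reversal of $((c,c'),(c',o))$ lies in the $\Gamma$-orbit of $((c,o),(c',c))$. The matrix is also invariant under permuting the remaining colours simultaneously in rows and columns. We use the same $\phi$ for rows and columns in this order, so $U=U'$.

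### 7.4 Case (II)

Here $-1/3\le\beta\le1$ and $Q_0=1+\frac23\beta+\beta^2\ge\frac89$.

For $c\ne c'$, take $\phi=(-1,1)$ and write $U=\beta+\zeta$. Then
$$D(a,a')=\zeta\big(\phi(a)+\phi(a')\big)+(W-\beta)\phi(a)\phi(a').$$
The lower right entry of $D$ vanishes, so $W=\beta-2\zeta$ and $|D|^2=24\zeta^2$. By (9), $Q-Q_0=\xi^2/6+4\zeta^2$. Since $\frac52(\frac89)^{3/2}>2$,
$$Q^{5/2}\ge Q_0^{5/2}+\xi^2/3+8\zeta^2,\tag{11}$$
with strict inequality if $Q>Q_0$.

By (10), and since $|U|\le1$, $|W|\le1$ and $1+\beta\le2$,
$$F-F_0=\frac{(1+\beta)^3(2\beta-\xi)^2}{480}-\frac{U^2}3+\frac{W^2+6WU^2+3U^4}{240}\le\frac{(2\beta-\xi)^2}{60}+\frac{W^2-71U^2}{240}.$$
Subtract (11) and maximise over $\xi$ and $\zeta$:
$$F-Q^{5/2}\le\Delta+\frac{4\beta^2-4\beta\xi-19\xi^2}{60}-\frac{70\beta^2+146\beta\zeta+1987\zeta^2}{240}\le\Delta+\Big(\frac4{57}-\frac{67}{240}\Big)\beta^2.$$
The last coefficient is less than $-1/5$. So it suffices to prove $\Delta\le\beta^2/5$. When $\beta=0$, strictness comes from (11).

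Direct expansion gives, with exact coefficients,
$$(3+2\beta+3\beta^2)^5-27\Big((1+\beta)^5+2-\tfrac35\beta^2\Big)^2=\beta^2g(\beta),$$
where
$$g(\beta)=97.2-198\beta+14.28\beta^2-256\beta^3+402\beta^4+752.4\beta^5+1080\beta^6+540\beta^7+216\beta^8.$$
For $\beta\ge0$, the AM–GM inequalities $200\beta\le75+400\beta^4$ and $256\beta^3\le16+1024\beta^6$ show that $g>0$. For $-1/3\le\beta\le0$, the negative terms of $g$ total less than 4 in absolute value, so again $g>0$.

Hence $(F_0-\beta^2/5)^2\le Q_0^5$, which gives $\Delta\le\beta^2/5$. This settles case (II).

### 7.5 Case (III)

Here $-1/7\le\beta\le1/2$ and $Q_0=1+z\ge\frac{27}{28}$, where $z=\frac12\beta+\frac74\beta^2$.

For $c\ne c'$, take $\phi_1=(-2,1,1)/\sqrt2$ and $\phi_2=\sqrt{3/2}\,(0,1,-1)$. Invariance under exchanging the last two colours gives
$$U=(\sqrt2\,v,0),\qquad W=\operatorname{diag}(W_1,W_2),$$
with $-1\le v\le\frac12$ and $W_1\le2$. Write
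$$v=\beta+\zeta,\qquad W_1=\beta+\tau_1,\qquad W_2=3\beta+\tau_2,\qquad \tau^2=\tau_1^2+\tau_2^2.$$
The quantities $\zeta,\tau_1,\tau_2$ are the contributions of $D$. Parseval's identity gives $|D|^2=9(4\zeta^2+\tau^2)$. By (9), and since $\frac92(\frac{27}{28})^{7/2}>3.9$,
$$Q^{9/2}\ge Q_0^{9/2}+1.3\,\xi^2+11.7\,\zeta^2+2.9\,\tau^2,\tag{12}$$
with strict inequality if $Q>Q_0$. By (10),
$$F-F_0=0.0032(1+\beta)^7(3\beta-\xi)^2-1.44\,v^2+0.0048\big(W_1^2+W_2^2+28v^2W_1+84v^4\big).$$

We use three estimates.

**(a)** Since $0.0032(1+\beta)^7<0.055$, maximising over $\xi$ gives
$$0.0032(1+\beta)^7(3\beta-\xi)^2-1.3\,\xi^2\le0.031(1+\beta)^7\beta^2.$$

**(b)** The inequality $(s+t)^2\le1.1s^2+11t^2$ gives $W_1^2+W_2^2\le11\beta^2+11\tau^2$.

**(c)** We have
$$-1.44\,v^2+0.0048(28v^2W_1+84v^4)-11.7\,\zeta^2\le-1.137\beta^2+0.24\,\tau^2.$$
To check this, suppose first that $|v|\le\frac12$. Then
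$$28v^2W_1+84v^4\le35v^2+14|v\tau_1|\le36v^2+49\tau^2,$$
and $1.26v^2+11.7\zeta^2\ge1.1375\beta^2$ because $v-\zeta=\beta$. These two bounds give (c). If instead $v<-\frac12$, then $28v^2W_1+84v^4\le140v^2$ and $|\zeta|\ge5/14$. So the left side of (c) is less than $-1$, and (c) holds again.

Combining (a), (b), (c) and (12), we obtain
$$F-Q^{9/2}\le\Delta+\big(0.031(1+\beta)^7-1.08\big)\beta^2.\tag{13}$$
If $\beta=0$, the right side is zero and the inequality is strict, by (12). We show that the right side is negative for $\beta\ne0$.

*Negative $\beta$.* For $-1/7\le\beta<0$, Taylor's theorem gives $F_0\le1+\frac94\beta+9\beta^2$ and $Q_0^{9/2}\ge1+\frac92z+7z^2$. Also $z^2\ge\beta^2/16$. Hence $\Delta\le0.7\beta^2$, which suffices.

*Positive $\beta$.* For $0<\beta\le\frac12$, Taylor's theorem gives
$$Q_0^{9/2}\ge1+\tfrac92z+\tfrac{63}8z^2+\tfrac{105}{16}z^3+\tfrac{315}{128}z^4.$$
Expanding, and rounding each coefficient down,
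$$-\Delta/\beta^2\ge0.84-6.4\beta+1.38\beta^2+0.79\beta^3+25.4\beta^4+17.3\beta^5+20.8\beta^6-0.25\beta^7.$$
After adding $1.08-0.031(1+\beta)^7$, the right side is at least
$$q(\beta)=1.88-6.62\beta+24\beta^4+16\beta^5+20\beta^6.$$
The polynomial $q$ is convex on $[0,\frac12]$, with $q(0.36)>0.04$ and $-0.1<q'(0.36)<0$. Its tangent at $0.36$ is therefore positive on $[0,\frac12]$, and so is $q$. Thus the right side of (13) is negative.

This settles case (III) and proves Proposition 3. Theorems 1 and 2 follow. ∎
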